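# A short proof of asymptotic stability for the Vlasov–Maxwell system in a half-space with gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang and Kim showed that the Vlasov–Maxwell system above a perfectly conducting plane, with gravity and particle inflow, has a steady state whose perturbations decay like $1/t$. We give a short, self-contained proof of their two main theorems. It rests on one explicit kinetic weight and one formula for retarded integrals.

## 1. Results

Let $\Omega=\{x=(x_\parallel,x_3):x_3>0\}$. There are two species, with charges $\pm1$ and masses $m_\pm$; we drop the species index. Put
$$v^0=\sqrt{m^2+|v|^2},\quad u=v/v^0,\quad H=v^0+mgx_3,\quad \mu=g\min m_\pm,\quad \langle x\rangle=1+|x|.$$
Write $U=E+iB$, $|U|=|E|+|B|$, $T=\partial_t+u\cdot\nabla_x$ and $K=\pm(E+u\times B)-mge_3$. The system is
$$TF+K\cdot\nabla_vF=0,\qquad(\partial_t+i\nabla\times)U=-4\pi J,\qquad\nabla\cdot U=4\pi\rho,$$
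where $(\rho,J)=\mathcal J[F]:=\sum_\pm\pm\int(1,u)F\,dv$. On the wall $x_3=0$ we require $E_\parallel=0$, $B_3=0$, and $F=G(x_\parallel,v)$ for $v_3>0$.

In a *solution*, $U$ is bounded and Lipschitz on bounded time intervals, and $F$ is continuous and constant along characteristics. The distributions we construct are locally Lipschitz off the grazing set $\{x_3=v_3=0\}$. This is the regularity called classical in [JK]. As there, set $w_\beta=e^{\beta(H+|x_\parallel|/2)}$ and
$$|||f|||=\|(v^0)^\ell\nabla_\parallel f\|_\infty+\|(v^0)^\ell\alpha\,\partial_3f\|_\infty+\|(v^0)^\ell\nabla_vf\|_\infty,$$
where $\alpha^2=\bar\alpha^2/(1+\bar\alpha^2)$ and $\bar\alpha^2=x_3^2+u_3^2+x_3/(2v^0)$.

Fix the masses, $\ell>4$, and $A,M,R\ge1$. Implicit constants and thresholds depend only on these unless indicated. In particular they do not depend on $g$.

**Theorem 1.** *Let $\mu\ge100$, $\beta\ge1$, and let $\mu\beta^3$ be sufficiently large. Let $G\in C^1$ satisfy $|G|\le A/w_\beta$ and $|\nabla G|\le A'/w_\beta^2$, with $A'\le A$. Then there is a steady solution with $\nabla\cdot J_{\rm st}=0$ and*
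$$|F_{\rm st}|\le Ae^{-\beta(H+|x_\parallel|)/2},\qquad|\nabla_vF_{\rm st}|\lesssim A'/w_\beta,\qquad|||F_{\rm st}|||\lesssim_g1,$$
$$|U_{\rm st}|+|\nabla U_{\rm st}|\le C\beta^{-3}\langle x\rangle^{-2}\le\tfrac{\mu}{16}\langle x\rangle^{-2}.$$
*It is the only steady solution with $|U|\le\mu/16$ and $U\to0$ at infinity.*

Write $F=F_{\rm st}+f$ and $U=U_{\rm st}+W$. Let the initial perturbation $(f^0,W^0)$ be supported in $|x|\le R$, with $W^0$ Lipschitz, and let it satisfy the Gauss laws and the homogeneous boundary conditions. Let $(f^1,W^1)$ be the time derivatives at $t=0$ given by the equations.

**Theorem 2.** *In the setting of Theorem 1, suppose that*
$$|f^0|+|f^1|\le M/w_{\bar\beta},\qquad|||f^0|||\le M,\qquad|\nabla W^1|\le c_0\mu e^{-\mu x_3}\ \text{ in }\Omega,$$
*and that $\varepsilon:=c_0+\bar\beta^{-1}+(\mu\beta^3)^{-1}$ is sufficiently small. Then there is a unique global solution. With $b=\min(\bar\beta,2\beta)$, it satisfies*
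$$(1+t)|f|\lesssim e^{-b(H+|x_\parallel|)/2},\qquad(1+t)|W|\le\sqrt\varepsilon\le\mu/16,$$
$$\|\nabla_{t,x}W\|_{L^\infty([0,\infty)\times\Omega)}\lesssim\sqrt\varepsilon,\qquad\|(v^0)^\ell\partial_tf(t)\|_\infty+|||f(t)|||\lesssim_{t,g}1.$$

These are Theorems 2.1 and 2.3 of [JK], with the conditions "$\gg1$" made precise. One exponent needs comment. In [JK] the bound on $f$ is stated with $e^{-\bar\beta(H/4+|x_\parallel|/2)}$ for $\bar\beta>\beta$, and proved (Proposition 5.2) with $\bar\beta=\beta$. Our bound implies the stated one for every $\bar\beta\le2\beta$. Section 6 shows that some restriction on $\bar\beta$ is necessary.

### Previous work and what is new

The stabilizing mechanism was found by Kim [K] for the Vlasov–Poisson system and extended by Jin and Kim [JiK]. Cao and Kim [CK] constructed local Lipschitz solutions of the present system. The recent large-data result [O] concerns the whole space and is not used here.

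To my knowledge, [JK] contains the only previous proof of Theorems 1 and 2. It uses separate half-space formulas for $E_\parallel$, $E_3$ and $B$, differentiates exit times, and imports a velocity lemma and the tangential field estimates from [CK]. The present proof simplifies this in three ways.

1. The weight $a=(H^2-m^2-|v_\parallel|^2)^{1/2}$ gives the exit-time bound and a velocity lemma in the sense of Guo [G] at once. No derivative of the force is needed, and no derivative of an exit time is estimated.
2. One formula, (3.4), gives all field components with their wall and initial terms. Applied twice, it handles derivatives.
3. One invariant set of fields gives existence, decay and a Lipschitz bound uniform in time.

The regularity argument of [JK] also uses exponential weights on $\nabla f^0$ and the $C^2$ norm of the initial field (Propositions 6.8 and 7.1). Neither is a hypothesis of their theorem, and we use neither.

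Formula (3.4) is a form of the Glassey–Strauss decomposition [GS], derived in the manner of Bouchut, Golse and Pallard [BGP]. From [JK] we keep the method of images, the conversion of spatial localization into time decay, and the recovery of normal derivatives from Maxwell's equations.

## 2. Flights

In this section $U$ is Lipschitz, $|U|\le\mu/16$ and $\mu\ge100$. A *flight* is a piece $Z=(X,V)$ of a characteristic $\dot X=u$, $\dot V=K$ that stays in $\bar\Omega$. Its duration is $\tau$. Since $a^2=v_3^2+mgx_3(v^0+H)$,
$$|v_3|+mgx_3\le a\le H,\qquad a/H\lesssim\sqrt\mu\,\alpha,\qquad\alpha\lesssim a.\tag{2.1}$$

Put $\phi_\theta=e^{-\theta H-|x_\parallel|/2}$ and $\phi=\phi_{1/2}$. Then $1/w_\beta=\phi_1^\beta$. Since $H\ge m$, we have $\phi_\theta^b\lesssim b^{-3}\phi_\theta$ for $b\ge1$ and $\theta\ge1/2$. Field gradients will be measured by $\vartheta=\vartheta_0+\vartheta_1\le3$, where
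$$\vartheta_0=\frac{\mu}{\mu+|x|}\approx\min\Big(1,\frac\mu{\langle x\rangle}\Big),\qquad\vartheta_1=\frac{|u-e_3|}{1+\xi}\mathbf 1_{x_3\le t},\qquad\xi=\sqrt{t^2-x_3^2}.$$
The term $\vartheta_1$ accounts for a wavefront that may leave the wall at $t=0$.

**Lemma 1.** *Let $H,a$ be the values at any one point $Z$ of a flight.*

*(a) $mg\tau\le16a/7$, and $H$ and $a$ vary by at most $a/7$ along the flight.*

*(b) $e^{H/100}\phi_\theta(Z')^b\le\phi_{\theta-1/6}(Z)^b$ for all $Z'$ on the flight, $b\ge1$ and $0\le\theta\le1$.*

*(c) $\displaystyle\int\frac{ds}{V^0}\lesssim\frac a{\mu H}\log(2+\mu\tau)$.*

*(d) $\displaystyle\int\big(\langle X\rangle^{-1}+\vartheta_1\big)ds\lesssim\log(2+\tau)$.*

*Proof.* The Lorentz force $L=K+mge_3$ satisfies $|L|\le mg/16$. We have $\dot H=u\cdot L$ and $a\dot a=V_3L_3+mgX_3\,u\cdot L$. By (2.1), $|\dot H|,|\dot a|\le mg/16$. Also $\dot V_3\le-\frac{15}{16}mg$, and $|V_3|$ is bounded by the current value of $a$. Hence
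$$\tfrac{15}{16}mg\tau\le2a+\tfrac1{16}mg\tau,$$
which gives (a). Part (b) follows because $H/7+\tau/2+H/100\le H/6$.

Let $s_*$ minimize $|V_3|$ on the flight, so that $|V_3|\ge\frac{15}{16}mg|s-s_*|$. Then $V^0\gtrsim1+\mu|s-s_*|$, which gives (c) when $a\ge H/2$. When $a<H/2$, part (a) and (2.1) give $V^0\gtrsim H$ throughout, and (c) follows from (a).

For (d), choose a horizontal unit vector $e$ with $e\cdot V(s_*)=|V_\parallel(s_*)|$. Since $|V_\parallel-V_\parallel(s_*)|\le|V_3|/15$, on each side of $s_*$ we have $(e\pm e_3)\cdot V\ge|V|/2$ for one fixed sign. So a coordinate of $X$ increases at a rate $\gtrsim1$ when $|s-s_*|\ge1$. This bounds the first integral.

The set $\{X_3\le s\}$ is a terminal interval of the flight. On it,
$$\dot\xi=(s-X_3u_3)/\xi\ge|u-e_3|/2.$$
Indeed $\dot\xi\ge1$ if $u_3\le0$, and $\dot\xi\ge(1-u_3^2)^{1/2}$ otherwise. Thus $\xi\ge\frac12\int^s|u-e_3|$, and $\int\vartheta_1\le2\log(1+\tau)$. ∎

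Define $F[U]$ by following each flight back to its start $Z_0$ and reading off the data there. The start lies on the wall or, in the initial value problem, possibly at $t=0$. By (a), a flight with $a>0$ meets the wall transversally, so $F[U]$ is locally Lipschitz on $\{a>0\}$. It is continuous at $a=0$ because $\tau\lesssim a$.

At a start on the wall, $u_3=a/H$ and $u_3\partial_3F=-u_\parallel\cdot\nabla_\parallel G-K\cdot\nabla_vG$. Therefore
$$|\nabla F|_a:=|\nabla_vF|+|\nabla_\parallel F|+\frac a{\mu H}|\partial_3F|\lesssim|\nabla G|\quad\text{at }Z_0.\tag{2.2}$$

**Lemma 2.** *Let $F=F[U]$. Along almost every flight, with $I=\int|\nabla_xK|\,ds$ and $I'=\int ds/V^0$,*
$$|\nabla_vF|\le e^{2\sqrt{II'}+\|U\|_\infty I'}\big(|\nabla_vF(Z_0)|+I'|\nabla_xF(Z_0)|\big),$$
$$|\partial F|\le|\partial F(Z_0)|+\int|\partial K|\,|\nabla_vF|\,ds\qquad(\partial=\partial_t,\partial_1,\partial_2,\partial_3).$$

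*Proof.* The flow preserves measure. By the theorems of Rademacher and Fubini, the differentiated Vlasov equation holds along almost every flight. This gives the second bound. For $p=|\nabla_xF|$ and $q=|\nabla_vF|$ it gives
$$\dot p\le|\nabla_xK|\,q,\qquad\dot q\le(p+\|U\|_\infty q)/V^0.$$
An integrating factor removes the last term. Iterating the remaining integral inequalities bounds $q$ by $(q_0+I'p_0)\sum_n(II')^n/(n!)^2$, and the sum is at most $e^{2\sqrt{II'}}$. ∎

The factor $a/(\mu H)$ in Lemma 1(c) cancels the grazing singularity in (2.2).

**Lemma 3.** *Suppose $|\nabla_vF[U]|\le\Phi$ with $\Phi$ continuous. Let $F'$ be constant along the characteristics of any Lipschitz field $U'$. Along these characteristics in $\Omega$,*
$$\big|\tfrac d{ds}(F'-F[U])\big|\le|U'-U|\,\Phi.$$

*Proof.* Characteristics of the two fields that leave the same point differ, after time $h$, by $(0,h(K'-K))+o(h)$. ∎

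## 3. Retarded fields

Extend $\rho,J_\parallel,E_\parallel,B_3$ oddly across the wall, and the other components evenly. This preserves the continuity equation, because $J_3$ is even. It also identifies Lipschitz solutions of Maxwell's equations satisfying the conductor conditions with Lipschitz solutions on $\mathbb R^3$ having these parities. Maxwell's equations give
$$\partial_3U=-ie_3\times\partial_tU+O(|\nabla_\parallel U|+|\mathcal J|).\tag{3.1}$$

Write $z=x-y$, $r=|z|$, $\omega=z/r$ and $d=1-u\cdot\omega$, and set
$$k\star h(t,x)=\int k(z)\,h(t-r,y)\,dy.$$
If $h$ depends on $v$, we also integrate in $v$. A kernel $k(z,v)$ has *order $n$* if each derivative $\nabla_z^j\nabla_v^lk$ is bounded by $r^{-n-j}$ times a polynomial in $v^0$. For a real $\kappa(z)$ of order 0 that is even in $z_3$, define
$$\mathcal R_\kappa\mathcal J=-\nabla\Big(\frac\kappa r\star\rho\Big)-(\partial_t-i\nabla\times)\Big(\frac\kappa r\star J\Big).$$
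Then $\mathcal R=\mathcal R_1$ is the usual retarded field. It solves Maxwell's equations whenever $\partial_t\rho+\nabla\cdot J=0$.

For $k$ of order 1 we have
$$\nabla(k\star h)=(\nabla k)\star h-\partial_t\big((k\omega)\star h\big),\qquad\partial_t(k\star h)=\frac kd\star Th-\Big(u\cdot\nabla\frac kd\Big)\star h.\tag{3.2}$$
The first identity is the chain rule. For the second, apply the first to $k/d$ at fixed $v$, take the scalar product with $u$, and add $\partial_t((k/d)\star h)$.

Suppose $h$ is continuous on $\{t\ge0,\ x_3\ge0\}$ and $Th=q-\nabla_v\cdot p$ inside. After extension by zero,
$$Th=q-\nabla_v\cdot p+u_3h\,\delta_{x_3=0}+h\,\delta_{t=0}.\tag{3.3}$$
So every first derivative of $k\star h$ has the form
$$k_2\star h+k_1\star(u_3h\,\delta_{x_3=0})+k_1\star(h\,\delta_{t=0})+k_1\star q+\nabla_vk_1\star p,\tag{3.4}$$
with $k_n$ of order $n$.

In particular, $\mathcal R_\kappa\mathcal J[h]$ is a signed sum of expressions (3.4), one for each species, and their mirror images. Computing with (3.2) gives
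$$k_1=(1+iu\times)\,\kappa\frac{\omega-u}{rd},\qquad k_2=(1+iu\times)\Big[\Big(\kappa\frac{1-|u|^2}{rd}-u\cdot\nabla\kappa\Big)\frac{\omega-u}{rd}-\frac{\nabla\kappa}r\Big].$$
Since $2d=|\omega-u|^2+(m/v^0)^2$, we have $|\nabla_vd|\lesssim\sqrt d/v^0$ and $|\omega_\parallel|\lesssim\sqrt d\,\langle v_\parallel\rangle$. These kernels therefore satisfy
$$r|k_1|+r^2|k_2|\lesssim d^{-1/2}\lesssim\min\Big(v^0,\frac{\langle v_\parallel\rangle}{|\omega_\parallel|}\Big),\qquad r|\nabla_vk_1|\lesssim v^0.\tag{3.5}$$
Our bounds for (3.4) hold on all of $\mathbb R^3$ and depend on $x$ only through $|x|$, so the images need no separate treatment.

Let $\zeta(y)=e^{-(\mu|y_3|+|y_\parallel|)/2}$. Then
$$\frac1s\int_{r=s}\zeta\,dS\lesssim\min\Big(\frac1\mu,\frac1{1+s+|x|}\Big).\tag{3.6}$$
The first bound is Archimedes' formula $dS=s\,dy_3\,d\varphi$. The second follows from $\zeta\le e^{-|y|/2}$ and $|y|\ge\big||x|-s\big|$.

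**Lemma 4.** *Let $k_1,k_2$ have orders 1 and 2, and let $\mu|h|+|p|+|q|\le\mu\psi(t)\phi$. Each term of (3.4) is*

*(a) $O(1/(1+t+|x|))$ if $\psi=1/(1+t)$;*

*(b) $O(\vartheta_0)$ if $\psi=1+\mu e^{-\mu t/7}$.*

*Proof.* After integration in $v$, the terms are bounded by a multiple of
$$\int_{r<t}\psi(t-r)\Big(\frac1{r^2}+\frac\mu r\Big)\zeta\,dy+\int_{r<t,\,y_3=0}\frac{\psi(t-r)}r\zeta\,dy_\parallel+\frac{\psi(0)}t\int_{r=t}\zeta\,dS.$$
For $\psi\le1$ this is $O(1/\langle x\rangle)$, by (3.6) and $\int r^{-1}e^{-|y_\parallel|/2}dy_\parallel\lesssim\langle y_3\rangle/\langle x\rangle$. The same holds with an extra factor $\langle y\rangle$ in the integrands. Since $1+t\le(1+t-r)\langle x\rangle\langle y\rangle$, part (a) follows.

For $\psi=\mu e^{-\mu t/7}$ the expression is $O(\mu/\langle x\rangle)$. It is also $O(\int\psi+\psi(0)/\mu)=O(1)$, because $\int_{r=s}\zeta\,dS\lesssim\min(s^2,s/\mu)$ and $dy_\parallel=r\,dr\,d\varphi$ on the wall. This proves (b). ∎

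## 4. Proof of Theorem 1

Consider the time-independent fields with $|U|\le\mu/16$ and $|\nabla U|\le\mu$. They form a complete set in the supremum norm. For such a field, $I\lesssim H$ and $I'\lesssim\frac a{\mu H}\log(2+H)$. Hence the exponential factor in Lemma 2, times any fixed power of $H$, is $O(e^{H/100})$. Lemmas 1 and 2 and (2.2) give
$$|F[U]|\le A\phi_{5/6}^\beta,\qquad|\nabla F[U]|_a\lesssim A'\phi_{5/6}^{2\beta}.\tag{4.1}$$

Let $\Gamma U=\mathcal R\mathcal J[F[U]]$. Integrating the Vlasov equation in $v$ gives $\nabla\cdot J=0$, so $\Gamma U$ solves the static Maxwell equations. On static sources $\mathcal R$ is convolution with a kernel of size $r^{-2}$. By (4.1) and (3.1),
$$|\Gamma U|+|\nabla\Gamma U|\lesssim\beta^{-3}\langle x\rangle^{-2}.$$
Lemma 3, together with $\tau\lesssim H/\mu$ and Lemma 1(b), gives
$$|F[U']-F[U]|\lesssim(\mu\beta^3)^{-1}\phi\,\|U'-U\|_\infty.$$
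Thus $\|\Gamma U'-\Gamma U\|_\infty\lesssim(\mu\beta^3)^{-1}\|U'-U\|_\infty$.

For large $\mu\beta^3$, the map $\Gamma$ is therefore a contraction of the set into itself. Its fixed point is a steady solution, and the stated bounds follow from (4.1) and (2.1).

Let $U'$ be the field of another steady solution in the stated class. After reflection, $U'-\Gamma U'$ is harmonic and tends to zero, so it vanishes. The contraction estimate used no bound on $\nabla U'$. Hence $U'=U_{\rm st}$. ∎

## 5. Proof of Theorem 2

Put $\eta=\min(\ell-4,1)/7$ and
$$\Lambda(t)=\lambda\sqrt\varepsilon\,e^{\lambda\min(t,t_*)},\qquad\text{so that}\qquad\sqrt\varepsilon+\int_0^{\min(t,t_*)}\Lambda=\frac{\Lambda(t)}\lambda.\tag{5.1}$$
We will choose first $t_*\ge5R$ large, then $\lambda\ge1$ large, and finally $\varepsilon$ so small that $\bar\Lambda=\Lambda(t_*)$ is small. Constants $C_*$ may depend on $t_*$. Other constants depend on neither $t_*$ nor $\lambda$.

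Let $\mathcal X$ be the set of Lipschitz fields $W$ on $[0,\infty)\times\bar\Omega$ such that
$$W(0)=W^0,\qquad|W|\le\frac{\sqrt\varepsilon}{1+t},\qquad|\nabla_{t,x}(\operatorname{Re}W+u\times\operatorname{Im}W)|\le\Lambda(t)\vartheta\quad\text{for all }|u|\le1.$$
For $W\in\mathcal X$, the field $U=U_{\rm st}+W$ satisfies $|U|\le\mu/16$. Let $F=F[U]$ have data $G$ and $F_{\rm st}+f^0$. Then $f=F-F_{\rm st}$ satisfies
$$Tf=-\nabla_v\cdot P,\qquad P=KF-K_{\rm st}F_{\rm st}.$$

We encode the initial field as a static source in the past:
$$S=\tfrac1{4\pi}(\nabla\cdot W^0,-i\nabla\times W^0)=\mathcal J[f^0]+\tfrac1{4\pi}(0,W^1),$$
$$\mathcal J=\mathcal J[f]\mathbf 1_{t>0}+S\mathbf 1_{t<0},\qquad\Gamma W=\mathcal R\mathcal J.$$
The source $\mathcal J$ satisfies the continuity equation on $\mathbb R^{1+3}$. So $\Gamma W$ solves Maxwell's equations, and it equals $W^0$ for $t<0$ by the Helmholtz decomposition. Steps 1–5 show that $\Gamma\mathcal X\subset\mathcal X$. Step 1 is the decay estimate; the others concern regularity.

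### Step 1. Decay

If the backward flight from $(t,x,v)$ reaches time 0, then $H\ge7\mu t/16$. On every flight ending at time $t$ we have $1+t\le(1+s)(1+\tau)$. Lemmas 1 and 3 and (4.1) therefore give
$$|f|\lesssim e^{-\mu t/7}\phi^{\bar\beta}+\frac{\sqrt\varepsilon\,\phi^{2\beta}}{\mu(1+t)}\lesssim\Big(\varepsilon e^{-\mu t/7}+\frac{\sqrt\varepsilon}{\mu\beta^3(1+t)}\Big)\phi.\tag{5.2}$$
Since $|P|\lesssim\mu|f|+|W||F_{\rm st}|$, we get $\mu|f|+|P|\lesssim\mu\varepsilon\phi/(1+t)$. Thus Lemma 4(a) applies to $f$.

Integrating the hypothesis on $\nabla W^1$ from $x_3=\infty$ gives $|W^1|\lesssim\varepsilon\zeta$, and so $|S|\lesssim\varepsilon\zeta$. For some kernels $k_n'$ of order $n$,
$$\mathcal R_\kappa(S\mathbf 1_{t<0})=\int_{r>t}k_2'S\,dy+\int_{r=t}k_1'S\,dS.\tag{5.3}$$
This is $O(\varepsilon/\langle x\rangle)$ and vanishes for $t>|x|+R$. Altogether,
$$|\mathcal R_\kappa\mathcal J|\lesssim\frac\varepsilon{1+t+|x|}.\tag{5.4}$$
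In particular $|\Gamma W|\le\sqrt\varepsilon/(1+t)$.

### Step 2. Derivatives of $f$

By Lemma 1(d) and $\beta^{-3}\le\min(1,\varepsilon\mu)$,
$$I\lesssim\min\big(\tau,\bar\Lambda\mu\log(2+\tau)\big),\qquad\|U\|_\infty\lesssim\min(1,\bar\Lambda\mu),\qquad I'\lesssim\mu^{-1}\log(2+\mu\tau).$$
The exponent in Lemma 2 is thus $O(1)$ if $\tau\le\sqrt\mu$, and $O(\bar\Lambda^{1/2}\log\tau)$ otherwise. For small $\bar\Lambda$ the exponential factor is $O((1+\tau)^\eta)$.

Let $n=V^0(0)^{-\ell}$ if the flight starts at time 0 in $|x|\le R$, and $n=0$ otherwise. Apart from $f^0$, the data at $Z_0$ satisfy $|\nabla F|_a\lesssim\beta^{-3}\phi_{5/6}$. For $f^0$ we use $|||f^0|||\le M$ and $I'/\alpha(Z_0)\lesssim\log(2+\tau)$, which follows from (2.1) and Lemma 1(c). Finally, $\partial_tF(Z_0)$ is $f^1$ or 0. Lemmas 1 and 2 now give
$$\begin{aligned}|\nabla_vF|&\lesssim\beta^{-3}\phi+(1+t)^{2\eta}n,\\|\nabla_\parallel f|&\lesssim\phi+(1+t)^{2\eta}n\,(1+I),\\|\partial_tf|&\lesssim\varepsilon\phi+(1+t)^{2\eta}n\int\Lambda\vartheta\,ds.\end{aligned}\tag{5.5}$$
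In the last line we used $\beta^{-3}\tau\lesssim\varepsilon H$.

### Step 3. Integrating these bounds

Set $\gamma=C_*/\lambda+t_*^{-\eta}$ and $\sigma=\sigma_1+\sigma_2$, where
$$\sigma_1=e^{-|y|/2}\min(\mu,|\omega_\parallel|^{-1}),\qquad\sigma_2=\langle y\rangle^{-1-2\eta}\langle y_\parallel\rangle^{-1+\eta}.$$
We claim that at $(t,y)$, for every unit vector $\omega$,
$$\int d^{-1/2}|\partial_tf|\,dv\lesssim\gamma\Lambda(t)\sigma,\qquad\int d^{-1/2}|\nabla_\parallel f|\,dv\le C_*\sigma.\tag{5.6}$$
The terms with $\phi$ are covered by (3.5), so consider those with $n$.

*Case $t\le t_*$.* Here $|V(0)-v-mgte_3|\lesssim t_*$, so $n\le C_*\langle v+mgte_3\rangle^{-\ell}\mathbf 1_{|y|\le R+t_*}$. Since $\ell>4$, (3.5) gives $\int d^{-1/2}n\,dv\le C_*\sigma_1$. Now use $I\lesssim t_*$ and (5.1).

*Case $t>t_*$.* If $n\ne0$, Lemma 1(a) gives $H\gtrsim\mu t\gtrsim\mu\langle y\rangle$ and $mgR\le H(Z_0)/2$. Hence $V^0(0)\approx H$, and
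$$\mu(1+t)^{3\eta}n\lesssim t_*^{-\eta}\langle y\rangle^{-1-2\eta}H^{-3-\eta}.$$
Along the flight $|X||U|\lesssim1$, so the vertical angular momentum changes at a bounded rate. Therefore $|y_1v_2-y_2v_1|\lesssim H$.

For fixed $|v|$, this confines $\theta=v/|v|$ to a band of width $w\lesssim H/(|v|\langle y_\parallel\rangle)$ about a great circle. The band meets a disc of radius $s$ in area $\lesssim s\min(s,w)$, and $d\gtrsim|\theta-\omega|^2$. Summing over dyadic discs centred at $\omega$ gives $\int_{\rm band}d^{-1/2}d\theta\lesssim w^{1-\eta}$. Integration in $|v|$ yields
$$\mu(1+t)^{3\eta}\int d^{-1/2}n\,dv\lesssim t_*^{-\eta}\sigma_2.$$
Since $1+I+\int\vartheta\,ds\lesssim\mu(1+t)^\eta$, this proves (5.6).

The pointwise majorants used in both cases are upper semicontinuous, and $f$ is continuous. So (5.6) also holds for the trace of $f$ on the wall.

Next,
$$\int\frac\sigma{r^2}\,dy+\int_{y_3=0}\frac\sigma r\,dy_\parallel\lesssim\vartheta_0,\quad\text{and the part with }r\le\sqrt\varepsilon\text{ is }O(\sqrt\varepsilon\,\vartheta_0).\tag{5.7}$$
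For $\sigma_1$, the two entries of the minimum give $O(\mu/\langle x\rangle)$ and $O(1)$ respectively. For $\sigma_2$, the wall integral is $O(1/\langle x\rangle)$ because $\sigma_2=\langle y\rangle^{-2-\eta}$ there. The volume integral is bounded, and it is $O(1/|x|)$ by scaling, since $\sigma_2\le|y|^{-1-\eta}|y_\parallel|^{-1+\eta}$. The last assertion follows from $\sigma\lesssim\langle y\rangle^{-1}|\omega_\parallel|^{-1}$.

### Step 4. The field of a derivative of $f$

Let $\partial$ be $\partial_t$ or $\partial_j$, with $j=1,2$. Differentiating (3.3) for $f$ shows that (3.3) also holds for $h=\partial f$, $p=\partial P$, $q=0$, with initial value $f^1$ or $\partial_jf^0$.

We bound the last term of (3.4) by applying (3.4) again. That term is $\partial(\nabla_vk_1\star P)$, minus $\nabla_vk_1\star(P\delta_{t=0})$ if $\partial=\partial_t$. Each component of $K$ satisfies
$$T(K_lF)=(TK_l+K\cdot\nabla_vK_l)F-\nabla_v\cdot(K_lKF).$$
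Subtract the same identity for the steady state. This gives $TP_l=q-\nabla_v\cdot p$, where by (5.2)
$$\mu|P|+|p|+|q|\lesssim\mu^2|f|+(\mu|W|+|\nabla_{t,x}W|)|F_{\rm st}|\lesssim\mu\sqrt\varepsilon\,(1+\mu e^{-\mu t/7})\phi.$$
By Lemma 4(b), the last term is $O(\sqrt\varepsilon\,\vartheta_0)$.

The first two terms of (3.4) are bounded by (3.5), (5.6) and (5.7). For the third, use $|f^1|\lesssim\varepsilon\phi$ and $|\partial_jf^0|\lesssim(v^0)^{-\ell}\mathbf 1_{|y|\le R}$.

Let $\chi=\chi_0(r/\sqrt\varepsilon)$, where $\chi_0$ is a smooth cutoff equal to 1 on $[0,\frac12]$ and to 0 on $[1,\infty)$. We have shown that
$$|\mathcal R_\kappa\mathcal J[\partial_tf]|\lesssim\gamma\Lambda(t)\vartheta_0,\qquad|\mathcal R_\chi\mathcal J[\partial_jf]|\le C_*\sqrt\varepsilon\,\vartheta_0.\tag{5.8}$$

### Step 5. The Lipschitz bound

The derivative $\partial_jf$ need not be small. Away from the vertex of the light cone we therefore trade $\partial_j$ for $\partial_t$. By the first identity in (3.2),
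$$\partial_j\Gamma W=\mathcal R_\chi\partial_j\mathcal J+\varepsilon^{-1/2}\mathcal R_{\kappa'}\mathcal J-\mathcal R_{\kappa''}\partial_t\mathcal J,\tag{5.9}$$
where $\kappa'=\sqrt\varepsilon\,r\,\partial_j((1-\chi)/r)$ and $\kappa''=(1-\chi)\omega_j$. These kernels and $\chi$ have order 0, uniformly in $\varepsilon$. Moreover $\partial_t\Gamma W=\mathcal R\partial_t\mathcal J$, and
$$\partial_j\mathcal J=\mathcal J[\partial_jf]+\partial_jS\,\mathbf 1_{t<0},\qquad\partial_t\mathcal J=\mathcal J[\partial_tf]-\tfrac1{4\pi}(0,W^1)\delta_{t=0}.$$
In view of (5.4) and (5.8), only two terms remain, and both involve only the data.

*The term $\mathcal R_\chi(\partial_jS\mathbf 1_{t<0})$.* It vanishes for $|x|>R+1$. Use (5.3) with $\partial_jS$ in place of $S$. The part $\mathcal J[\partial_jf^0]$ is bounded and contributes $O(\sqrt\varepsilon)$. The part $\partial_jW^1=O(\varepsilon\mu\zeta)$ contributes $O(\varepsilon)$ on the sphere, by (3.6), and $O(\varepsilon)$ on $r\le1/\mu$. On $r>\max(t,1/\mu)$, integration by parts in $y_j$ gives
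$$O\Big(\varepsilon+\varepsilon\int_{r>1/\mu}r^{-3}\zeta\,dy\Big)=O(\varepsilon).$$
So this term is $O(\sqrt\varepsilon\,\vartheta_0)$.

*The impulse at $t=0$.* Its field under $\mathcal R_\kappa$ is
$$(\partial_t-i\nabla\times)\frac t{4\pi}\int_{S^2}\kappa(t\omega)\,W^1(x-t\omega)\,d\omega.$$
By (3.6), this is $O(\varepsilon\vartheta_0)$ apart from the contribution of the jump $[W^1]$ across the wall. The jump is real and horizontal, because $\operatorname{Im}W^1$ is divergence-free. It has size $O(\varepsilon)$ and is supported in $|y|\le R$.

For $0<x_3\le t$, Archimedes' formula shows that the jump contributes
$$\frac{x_3}t\nu+ie_3\times\nu,\qquad\nu=-\frac1{4\pi}\int_0^{2\pi}\kappa\,[W^1]\,d\varphi.$$
The integral is over the circle $\{y_3=0,\ r=t\}$, whose radius is $\xi$. Thus $|\nu|\lesssim\varepsilon/(1+\xi)$, and $\nu=0$ if $|x|>t+R$. Set $\nu=0$ also for $x_3>t$. Then $(\xi/t)|\nu|\lesssim\varepsilon\vartheta_0$.

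For $\kappa=\kappa''$ we have $|\kappa|\le\xi/t$ on the circle, so the contribution is $O(\varepsilon\vartheta_0)$. For $\kappa=1$, since $1-x_3/t\le\xi/t$, it is $N+O(\varepsilon\vartheta_0)$ with $N=\nu+ie_3\times\nu$.

*Conclusion.* Recall that $C_*\sqrt\varepsilon\lesssim\gamma\Lambda$, and note that $ie_3\times N=N$. With (3.1), we obtain
$$|\partial_t\Gamma W-N|+|\nabla_\parallel\Gamma W|+|\partial_3\Gamma W+N|\lesssim\gamma\Lambda(t)\vartheta_0.$$
The identities used hold in distributions on $\mathbb R^{1+3}$, and the bounds reflect to $x_3<0$. Hence $\Gamma W$ is Lipschitz across $t=0$ and $x_3=0$, and it takes the initial and boundary values. The force exerted by $N$ is
$$\nu+u\times(e_3\times\nu)=(u-e_3)\times(e_3\times\nu)=O(\varepsilon\vartheta_1).$$
Choosing $t_*$ and then $\lambda$ large makes $\gamma$ small. Therefore $\Gamma\mathcal X\subset\mathcal X$.

At $t=0$, the bounds on the static terms give $|W^0|\lesssim\varepsilon$ and $|\nabla W^0|\lesssim\sqrt\varepsilon$. So $e^{-t}W^0\in\mathcal X$, and $\mathcal X$ is not empty.

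### Step 6. Existence, uniqueness and the remaining estimates

Fix $t_1>0$. Let $W\in\mathcal X$, and let $W'$ either belong to $\mathcal X$ or come from another solution with the same data. Let $F'$ be its distribution. Constants $C'$ may depend on $t_1$, $g$ and the supremum of $W'$ on $[0,t_1]$.

On $[0,t_1]$, momenta change by a bounded amount. So (5.5) gives $|\nabla_vF|\le C'(v^0)^{-\ell}$, and Lemma 3 gives
$$|F'-F|\le C'(v^0)^{-\ell}\int_0^t\|(W'-W)(s)\|_\infty\,ds.$$
Apply (3.4) and (3.5) with $h=F'-F$ and $p=K'F'-KF$. Since $\ell>4$,
$$\|(\Gamma W'-\Gamma W)(t)\|_\infty\le C'\int_0^t\|(W'-W)(s)\|_\infty\,ds.$$
The Picard iterates therefore converge uniformly on bounded time intervals. The limit lies in $\mathcal X$ and is a fixed point, so it gives a global solution.

If $W'$ comes from another solution, extend it by reflection and by $W^0$ for $t<0$. Then $W'-\Gamma W'$ solves the source-free Maxwell equations and vanishes for $t<0$. Hence $W'=\Gamma W'$, and Gronwall's inequality gives $W'=W$.

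The decay of $f$ is (5.2), and the field bounds follow from $W\in\mathcal X$. The bounds on $\partial_tf$, $\nabla_\parallel f$ and $\nabla_vf$ follow from (5.5).

For $\partial_3f$, note that $\alpha\approx_g\min(1,x_3+a/v^0)$. By Lemma 1(a) and $|\dot X_3|\le a/V^0$, this quantity changes by at most a factor $C'$ along a flight in $[0,t_1]$. Lemma 2 then gives
$$\alpha|\partial_3F|\le C'\big((\alpha|\partial_3F|)(Z_0)+(v^0)^{-\ell}\big)\le C'(v^0)^{-\ell}.$$
This completes the proof. ∎

## 6. The exponent $\bar\beta$ cannot be arbitrary

Take $G_-=0$ and $G_+=e^{-2\beta v^0}\Xi(x_\parallel)$, where $\Xi\in C_c^1$ is small and equals a constant $\Xi_0>0$ on the unit disc. Take $W^0=0$ and $f^0_-=0$. Let $f^0_+$ be smooth and compactly supported in $\{v_3<0\}$, with zero charge density and $J_3(0)\ne0$. For any given large $\bar\beta$, Theorem 2 applies if $f^0_+$ is small enough.

Let $0<x_3<t$, $|x_\parallel|<1$ and $v=pe_3$, and let $p\to\infty$. The backward flight tends to a vertical light ray. Since $\dot H=u\cdot E$,
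$$e^{2\beta H}F_+\to\Xi_0\exp\Big(2\beta\int_0^{x_3}E_3(t-x_3+s,x_\parallel,s)\,ds\Big).$$
Suppose $|f|\lesssim e^{-\bar\beta H/4}$ with $\bar\beta>8\beta$. Then this limit is the same for $F$ and $F_{\rm st}$, so $\operatorname{Re}W_3=0$ throughout that region. Test the third component of Ampère's law against a function of $x_\parallel$ and let $t\to0$. This gives $J_3(0)=0$ for $f^0$, a contradiction.

## References

[BGP] F. Bouchut, F. Golse, C. Pallard, *Classical solutions and the Glassey–Strauss theorem for the 3D Vlasov–Maxwell system*, Arch. Ration. Mech. Anal. 170 (2003), 1–15.

[CK] Y. Cao, C. Kim, *Lipschitz continuous solutions of the Vlasov–Maxwell systems with a conductor boundary condition*, arXiv:2203.01615.

[G] Y. Guo, *Regularity for the Vlasov equations in a half space*, Indiana Univ. Math. J. 43 (1994), 255–320.

[GS] R. Glassey, W. Strauss, *Singularity formation in a collisionless plasma could occur only at high velocities*, Arch. Ration. Mech. Anal. 92 (1986), 59–90.

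[JK] J. W. Jang, C. Kim, *Long-time dynamics of the 3D Vlasov–Maxwell system with boundaries*, arXiv:2509.11064.

[JiK] J. Jin, C. Kim, *Asymptotic stability of 3D relativistic collisionless plasma states in ambient magnetic fields with a boundary*, arXiv:2310.09865.

[K] C. Kim, *Nonlinear asymptotic stability of inhomogeneous steady solutions to boundary problems of Vlasov–Poisson equation*, arXiv:2210.00677.

[O] OpenAI, *Global classical solutions of the three-dimensional relativistic Vlasov–Maxwell system*, preprint (2026), github.com/openai/math.
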